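# A short proof of the Neufeld–Zhang bound for the tamed order-1.5 Langevin algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neufeld and Zhang proved that their algorithm aHOLA has Wasserstein-1 error of order $\lambda^{1+q/2}$, uniformly in time, for non-convex potentials with superlinear gradient. We give a short, self-contained proof, with explicit constants and for all of their step sizes. After one explicit small process is subtracted, the algorithm solves the Langevin equation with a drift perturbation of order $\lambda^{1+q/2}$. A single coupling then gives the theorem. As a supplement, we double the rate they obtained in Wasserstein-2 distance.

## 1. The theorem and its context

Let $U\in C^3(\mathbb R^d)$, $\beta>0$, $\sigma=\sqrt{2/\beta}$ and $\pi\propto e^{-\beta U}$. Write $h=\nabla U$ and $H=\nabla^2U$. Let $T=D^2h$, a symmetric bilinear map, and let $\Upsilon=\sum_jT[e_j,e_j]$ be the vector Laplacian of $h$. Matrices and bilinear maps carry the operator norm, and $\|\cdot\|_k$ is the $L^k$ norm of a random vector.

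Fix an integer $\rho\ge2$ and $q\in(0,1]$, and put $r=\rho+q-1>1$. The hypotheses of [1] are that, for some $L,K_h,K_H,a,b>0$ and $\bar r\in[0,r)$, and for all $x,y,i$,

$$
\begin{gathered}
|\nabla^2h^{(i)}(x)-\nabla^2h^{(i)}(y)|\le L(1+|x|+|y|)^{\rho-2}|x-y|^q,\\
|h(x)|\le K_h(1+|x|^{r+1}),\qquad |H(x)|\le K_H(1+|x|^r),
\end{gathered}\tag{A1}
$$

$$
\langle x-y,h(x)-h(y)\rangle\ge\big(a(|x|^r+|y|^r)-b(|x|^{\bar r}+|y|^{\bar r})\big)|x-y|^2.\tag{A2}
$$

For a step size $\lambda$, let $\tau(x)=(1+\lambda^{3/2}|x|^{3r})^{-1/3}$. The algorithm aHOLA is the Markov chain $(\theta_n)$ whose transition from $x$ is Gaussian with mean and covariance

$$
m(x)=x-\lambda\tau h+\tfrac{\lambda^2}2\big(\tau^2Hh-\tau\Upsilon/\beta\big),\qquad
\sigma^2\lambda\big(I-\lambda\tau H+\tfrac13\lambda^2\tau^2H^2\big),
$$

where all coefficients are evaluated at $x$.

**Theorem.** *Assume (A1) and (A2). Let $p=8r+2$ and suppose that $\Theta:=(1+\mathbb E|\theta_0|^p)^{1/2}<\infty$. If*

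$$
0<\lambda\le\lambda_*:=\min\Big\{1,\Big(\frac a{8K_h(K_h+K_H)}\Big)^2\Big\},
$$

*then for every $n\ge0$,*

$$
W_1(\mathcal L(\theta_n),\pi)\le C_1\Theta e^{-C_0\lambda n}+C_2\lambda^{1+q/2}.
$$

*The constants are given in (9) and do not depend on $n$, $\lambda$ or $\theta_0$. In particular, the distance is at most $\delta$ if $\lambda\le\min\{\lambda_*,(\delta/(2C_2))^{2/(2+q)}\}$ and $n\ge(C_0\lambda)^{-1}\log(2C_1\Theta/\delta)$.*

This contains the main theorem of Neufeld and Zhang [1, Theorem 2.7], with our own explicit constants. Their maximal step size satisfies

$$
\lambda_{\max}\le\min\Big\{1,\Big(\frac{19a}{480K_h\max\{K_h,K_H\}}\Big)^2\Big\}\le\lambda_*,
$$

and $\Theta\le2(1+\mathbb E|\theta_0|^{16(\rho+1)})$ because $p\le8\rho+2$. Their iteration count is the case $\lambda=\min\{\lambda_{\max},(\delta/(2C_2))^{2/(2+q)}\}$. It must be read with this equality, since for fixed $n$ the chain stays at $\theta_0$ as $\lambda\to0$.

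### Previous work

Sabanis and Zhang [2] obtained the order $1+q/2$ for a closely related algorithm under strong convexity. The only proof I know under (A1) and (A2) is that of [1]. It restarts an exact diffusion from the algorithm once per unit of time, and bounds the moments of both processes. Sixteen local estimates and Gronwall's lemma give a mean-square error on each time block. The blocks are then summed in a weighted semimetric, using the contraction theorem of Eberle, Guillin and Zimmer [3].

Later work streamlines the same plan. Schuh and Souttar [4] and Lyu, Wang and Yang [5] give general frameworks that take a finite-time error bound, moment bounds and ergodicity as inputs. Yang and Wang [6] combine the fundamental theorem of mean-square convergence with ergodicity. They obtain order $3/2$ in $W_2$ for Runge–Kutta schemes, assuming globally Lipschitz derivatives.

### What is new

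The drift of the interpolated algorithm differs from $-h$ by $M+N$. Here $N$ has the desired size $\lambda^{1+q/2}$, while $M$ has size $\lambda$ but is centred on each step. The new step is to subtract

$$
Z_t=\int_0^te^{-(t-u)}M_u\,du
$$

from the algorithm. This process has size $\lambda^{3/2}$ uniformly in time, and subtracting it removes $M$ from the drift.

The proof therefore needs no finite-time convergence theorem, time blocks, Itô–Taylor expansion, moment estimates for the diffusion, or weighted semimetric. It quotes no contraction theorem. Its only inputs are textbook stochastic calculus and the invariance of $\pi$ for the Langevin diffusion.

It also gives somewhat more than [1]. Fewer than half as many moments of $\theta_0$ are needed. With $\beta$, $|T(0)|$ and the constants in the hypotheses fixed, $C_0$ is independent of $d$ and $C_2$ grows polynomially in $d$, whereas the dependence in [1] is exponential.

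The other ingredients are known, and are proved here in full. The interpolation is that of [1, 2]. Lemma 4 uses the reflection coupling of Lindvall and Rogers [7] in the approximate form of Eberle and of Eberle and Zimmer [8, 9]. The process $Z$ is in the spirit of the perturbed-state method of stochastic approximation [10]. Correctors based on Poisson equations appear in [11, 12]; ours requires no such equation.

## 2. Preliminaries

Let $w(x)=\max\{1,|x|\}$ and

$$
K=5+2K_h+2K_H+(1+d/\beta)\big(|T(0)|+3^\rho\sqrt d\,L\big),\qquad
\ell=a+2b(2b/a)^{\bar r/(r-\bar r)}.
$$

From (A1) and $|\Upsilon|\le d|T|$,

$$
\begin{gathered}
|h|\le Kw^{r+1},\qquad |H|,\ |T|,\ |\Upsilon|/\beta\le Kw^r,\\
|T(x)-T(y)|\le K\max\{w(x),w(y)\}^{\rho-2}|x-y|^q.
\end{gathered}\tag{1}
$$

Considering separately $|x|^{r-\bar r}\ge2b/a$ and its complement gives $a|x|^r-b|x|^{\bar r}\ge(aw(x)^r-\ell)/2$. So (A2) yields

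$$
\frac{\langle x-y,h(x)-h(y)\rangle}{|x-y|^2}\ \ge\ \frac a2\big(w(x)^r+w(y)^r\big)-\ell\ \ge\ \frac a2|x-y|-\ell.\tag{2}
$$

For $\lambda\le1$, the taming factor satisfies

$$
\tfrac12\le\tau w^r\le\lambda^{-1/2},\qquad 0\le1-\tau\le\lambda^{3/2}w^{3r}.\tag{3}
$$

We also fix the constants

$$
R=\frac{8(\ell+K_h+1)}a,\qquad \kappa=\frac{(2\ell+1)R}{2\sigma^2},\qquad J=1+e^{\kappa R},\qquad c=\min\Big\{\frac a{16},\frac1{2J}\Big\}.
$$

Note that $R\ge1$ and $c\le1/4$.

We will use one standard inequality twice (see [13]). If $k\ge2$, $\zeta,\zeta'\in L^k$ and $\mathbb E[\zeta'\mid\zeta]=0$, then

$$
\|\zeta+\zeta'\|_k^2\le\|\zeta\|_k^2+(k-1)\|\zeta'\|_k^2.\tag{4}
$$

To prove it, assume $\|\zeta\|_k>0$ and put $\psi(t)=\mathbb E|\zeta+t\zeta'|^k$. Jensen's inequality gives $\psi\ge\psi(0)>0$, so $\psi'(0)=0$. Hölder's inequality gives $\psi''\le k(k-1)\psi^{1-2/k}\|\zeta'\|_k^2$. Hence $(\psi^{2/k})''\le2(k-1)\|\zeta'\|_k^2$, and integrating twice gives (4).

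## 3. One step of the algorithm

Let $B$ be a Brownian motion independent of $\theta_0$, and let $(\mathcal F_t)$ be the filtration they generate. Define a continuous process $X$ with $X_0=\theta_0$ as follows. For $t=n\lambda+s$ with $0\le s<\lambda$, write $x=X_{n\lambda}$. In this section, functions without an argument are evaluated at $x$. Put

$$
\eta_s=\sigma(B_{n\lambda+s}-B_{n\lambda}),\qquad V_s=\eta_s-s\tau h,\qquad G_s=h+HV_s+s\Upsilon/\beta,
$$

$$
X_t=x+\Delta_s,\qquad \Delta_s=\eta_s-\tau\int_0^sG_u\,du.
$$

Then

$$
X_{(n+1)\lambda}=m(x)+\Big(\eta_\lambda-\tau H\int_0^\lambda\eta_s\,ds\Big).\tag{5}
$$

Given $\mathcal F_{n\lambda}$, the bracket is a centred Gaussian with covariance $\sigma^2\int_0^\lambda(I-u\tau H)^2du$. This is the covariance of aHOLA, so we may take $\theta_n=X_{n\lambda}$.

For $t$ in this step, set

$$
A=K+\lambda^{-1/2}\sup_{s\le\lambda}|\eta_s|,\qquad \Lambda_t=A^3,\qquad Q_t=\Lambda_t\,w(\theta_n).
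$$

The variable $\Lambda_t$ is independent of $\theta_n$, and its law depends on neither $t$ nor $\lambda$. By Doob's inequality and $\|B_1\|_k\le\sqrt{d+k}$,

$$
\|\Lambda_t\|_p\le\Gamma:=\big(K+2\sigma\sqrt{d+3p}\big)^3.
$$

**Lemma 1.** *We have $dX_t=(-h(X_t)+M_t+N_t)\,dt+\sigma\,dB_t$, where $M,N$ are adapted, $\mathbb E[M_t\mid\mathcal F_{n\lambda}]=0$ for $t\in[n\lambda,(n+1)\lambda)$, and*

$$
|M_t|\le\min\{\Lambda_t,\lambda Q_t^r\},\qquad |N_t|\le\lambda^{1+q/2}Q_t^{4r+1},\qquad w(X_t)\le Q_t.
$$

*Proof.* We drop time indices. By (1), (3) and $A\ge K\ge5$, we get in turn

$$
|V|\le A\lambda^{1/2}w,\qquad |G-h|\le2A^2\lambda^{1/2}w^{r+1},\qquad |G|\le3A^2w^{r+1}.
$$

Integrating the last two bounds gives

$$
|\Delta-V|\le2A^2\lambda^{3/2}w^{r+1},\qquad |\Delta-\eta|\le3A^2\lambda\tau w^{r+1}\le3A^2\lambda^{1/2}w.
$$

Hence $|\Delta|+|\eta|\le4A^2\lambda^{1/2}w\le\lambda^{1/2}Q$. Also $w(y)\le5A^2w\le Q$ for every $y$ on the segment from $x$ to $X_t$.

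Define

$$
M=\tau\big(\tfrac12T[\eta,\eta]-s\Upsilon/\beta\big).
$$

It is conditionally centred because $\eta_s$ has covariance $(2s/\beta)I$. Moreover $|M|\le\Lambda\lambda\tau w^r$, which gives both bounds on $M$.

The remaining drift is $N=h(X_t)-\tau G-M$, that is,

$$
\begin{aligned}
N={}&(1-\tau)h(X_t)+\tau\big(h(x+\Delta)-h-H\Delta-\tfrac12T[\Delta,\Delta]\big)\\
&+\tau H(\Delta-V)+\tfrac\tau2T[\Delta-\eta,\Delta+\eta].
\end{aligned}
$$

By (1), (3) and Taylor's formula, the four terms are bounded respectively by

$$
K\lambda^{3/2}w^{3r}Q^{r+1},\qquad KQ^{\rho-2}(\lambda^{1/2}Q)^{2+q},\qquad K\lambda^{3/2}w^{2r}Q,\qquad K\lambda^{3/2}w^{2r}Q^2.
$$

Each is at most $K\lambda^{1+q/2}w^{3r}Q^{r+1}$, and $4K\le\Lambda^{3r}$. ∎

## 4. Moments

Put $K'=3K^2R^{r+1}$, $C_*=\big(4\Gamma(K'+p\Gamma)/c\big)^{p/2}$ and

$$
g(t)=C_*(1+\Theta e^{-ct}).
$$

Then $g\ge1$, and

$$
g(u)\le e^{c(t-u)}g(t)\qquad\text{for }u\le t.\tag{6}
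$$

**Lemma 2.** *For all $t\ge0$, $(\mathbb EQ_t^p)^{1/2}\le g(t)$.*

*Proof.* We first show that

$$
|m(x)|\le(1-c\lambda)|x|+K'\lambda.\tag{7}
$$

If $|x|<R$, then (1) and (3) give $|m(x)-x|\le2K^2R^{r+1}\lambda$, and (7) follows.

Let $|x|\ge R$ and put $\gamma=\lambda\tau|x|^r$, so that $\lambda/2\le\gamma\le\lambda^{1/2}$. By (2) with $y=0$,

$$
\langle x,h\rangle\ge\tfrac a2|x|^{r+2}-(\ell+K_h)|x|^2\ge\tfrac{3a}8|x|^{r+2}.
$$

We also have $|h|\le2K_h|x|^{r+1}$ and $|H|\le2K_H|x|^r$. In particular,

$$
|x-\lambda\tau h|^2\le\big(1-\tfrac{3a}4\gamma+4K_h^2\gamma^2\big)|x|^2.
$$

Using $\sqrt{1+u}\le1+u/2$ and adding the other two terms of $m$, we obtain

$$
|m(x)|\le\big(1-\tfrac{3a}8\gamma+2K_h(K_h+K_H)\gamma^2\big)|x|+K\lambda\le\big(1-\tfrac a8\gamma\big)|x|+K\lambda.
$$

The last step uses $\gamma\le\lambda_*^{1/2}$. Since $\gamma\ge\lambda/2$, this proves (7).

The bracket in (5) is conditionally centred and has norm at most $(1+K)A\lambda^{1/2}\le\Lambda\lambda^{1/2}$. So (4), (7) and convexity of the square give

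$$
\|\theta_{n+1}\|_p^2\le(1-c\lambda)\|\theta_n\|_p^2+\lambda\big(K'^2/c+p\Gamma^2\big).
$$

Iterating, $\|\theta_n\|_p\le e^{-c\lambda n/2}\|\theta_0\|_p+(K'+p\Gamma)/c$. For $t\in[n\lambda,(n+1)\lambda)$, independence now gives

$$
\|Q_t\|_p\le\Gamma(1+\|\theta_n\|_p)\le\frac{2\Gamma(K'+p\Gamma)}c\big(1+e^{-ct/2}\|\theta_0\|_p\big).
$$

Raise this to the power $p/2\ge2$. ∎

## 5. Removing the centred term

Let $Z_t=\int_0^te^{-(t-u)}M_u\,du$ and $Y=X-Z$. Since $dZ=(M-Z)\,dt$, Lemma 1 gives

$$
dY_t=(-h(Y_t)+\varepsilon_t)\,dt+\sigma\,dB_t,\qquad Y_0=\theta_0,\tag{8}
$$

where $\varepsilon=N+Z+h(X-Z)-h(X)$.

**Lemma 3.** *We have $\|Z_t\|_4^2\le3\lambda^3g(t)$ and $\|\varepsilon_t\|_2\le2^{r+2}K\lambda^{1+q/2}g(t)$.*

*Proof.* Fix $t$ and split the integral defining $Z_t$ at the grid points. The pieces are martingale differences. Apply (4) with $k=4$, and then the Minkowski and Cauchy–Schwarz inequalities on each piece:

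$$
\|Z_t\|_4^2\le3\lambda\int_0^te^{-2(t-u)}\|M_u\|_4^2\,du\le3\lambda^3\int_0^te^{-2(t-u)}g(u)\,du\le3\lambda^3g(t).
$$

Here we used $|M|\le\lambda Q^r$, Lemma 2 and (6).

By (1) and Lemma 1,

$$
|\varepsilon|\le\lambda^{1+q/2}Q^{p/2}+2K(Q+|Z|)^r|Z|.
$$

Since $|M_u|\le\Lambda_u$, whose law does not depend on $u$, we have $\|Z_t\|_{4r}\le\|\Lambda_t\|_{4r}\le\|Q_t\|_{4r}$. Thus $\|(Q_t+|Z_t|)^r\|_4\le2^rg(t)^{1/2}$, and Hölder's inequality gives

$$
\|\varepsilon_t\|_2\le\lambda^{1+q/2}g(t)+2^{r+1}\sqrt3\,K\lambda^{3/2}g(t)\le2^{r+2}K\lambda^{1+q/2}g(t).\qquad∎
$$

## 6. One coupling

**Lemma 4.** *The process (8) satisfies*

$$
W_1(\mathcal L(Y_t),\pi)\le Je^{-t/J}\Big(\mathbb E|\theta_0|+\int|x|\,d\pi\Big)+J\int_0^te^{-(t-u)/J}\,\mathbb E|\varepsilon_u|\,du.
$$

*Proof.* **The distance.** Let $f(s)=\int_0^s(1+e^{\kappa(R-u)})\,du$. Then $f$ is concave, $1\le f'\le J$, and

$$
\big(\ell-\tfrac a2s\big)sf'(s)+2\sigma^2f''(s)\le-s\qquad(s\ge0).\tag{$*$}
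$$

For $s\ge R$ this holds because $\ell-as/2\le-1$. For $s\le R$ the left side is at most $(2\ell R-2\sigma^2\kappa)e^{\kappa(R-s)}\le-R$.

**The coupling.** Fix $\delta>0$. Choose smooth $\varphi,\varphi_0:[0,\infty)\to[0,1]$ with $\varphi^2+\varphi_0^2=1$, such that $\varphi=0$ on $[0,\delta]$ and $\varphi=1$ on $[2\delta,\infty)$. Adjoin a real Brownian motion $B^0$ and a variable $Y_0^*\sim\pi$, independent of each other and of everything else. Solve

$$
dY^*=-h(Y^*)\,dt+\sigma(dB-2\varphi v\,d\bar B),\qquad d\bar B=\varphi\langle v,dB\rangle+\varphi_0\,dB^0.
$$

Here $D=Y-Y^*$, $v=D/|D|$ (with $v=0$ if $D=0$), and $\varphi,\varphi_0$ are evaluated at $|D|$. The noise coefficient is bounded and Lipschitz in $Y^*$, the drift is locally Lipschitz, and $\langle x,h(x)\rangle$ is bounded below. So there is a unique global solution.

The vector $\nu=(\varphi v,\varphi_0)\in\mathbb R^{d+1}$ has length one, so $I-2\nu\nu^{\mathsf T}$ is orthogonal. The noise $dB-2\varphi v\,d\bar B$ consists of the first $d$ coordinates of $(I-2\nu\nu^{\mathsf T})\,d(B,B^0)$. By Lévy's characterization, this noise and $\bar B$ are Brownian motions. Thus $Y^*$ is a Langevin diffusion, and $Y_t^*\sim\pi$ for all $t$.

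**The estimate.** Choose a smooth $\chi$ that is constant near $0$, with $0\le\chi'\le1$ and $\chi(s)=s$ for $s\ge\delta$. Put $S=\chi(|D|)$, so that $|D|\le S\le\max\{|D|,\delta\}$. The noise of $D$ is $2\sigma\varphi v\,d\bar B$, which is radial and vanishes when $|D|\le\delta$. Hence Itô's formula for $S$ has no second-order term:

$$
dS=\chi'(|D|)\,\langle v,h(Y^*)-h(Y)+\varepsilon\rangle\,dt+2\sigma\varphi\,d\bar B.
$$

When $|D|\ge2\delta$, (2) and $(*)$ bound the drift of $f(S)$ by $-S+J|\varepsilon|$. When $|D|<2\delta$, we have $S\le2\delta$, and (2) and concavity bound that drift by $J(2\ell\delta+|\varepsilon|)$. Since $f(S)\le JS$, in both cases it is at most

$$
-f(S)/J+J|\varepsilon|+2(1+J\ell)\delta.
$$

The martingale part of $f(S)$ has a bounded integrand. Multiplying by $e^{t/J}$ and taking expectations gives

$$
\mathbb Ef(S_t)\le e^{-t/J}\mathbb Ef(S_0)+J\int_0^te^{-(t-u)/J}\,\mathbb E|\varepsilon_u|\,du+2J(1+J\ell)\delta.
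$$

Finally, $W_1(\mathcal L(Y_t),\pi)\le\mathbb Ef(S_t)$ and $f(S_0)\le J(|\theta_0|+|Y_0^*|+\delta)$. Let $\delta\to0$. ∎

**Proof of the Theorem.** Take $t=n\lambda$, so that $\theta_n=Y_t+Z_t$. By (6) and $c\le1/(2J)$, we have $\int_0^te^{-(t-u)/J}g(u)\,du\le2Jg(t)$. Lemmas 3 and 4 therefore give

$$
\begin{aligned}
W_1(\mathcal L(\theta_n),\pi)&\le W_1(\mathcal L(Y_t),\pi)+\mathbb E|Z_t|\\
&\le J\Big(1+\int|x|\,d\pi\Big)\Theta e^{-ct}+\big(2^{r+3}KJ^2+2\big)\lambda^{1+q/2}g(t).
\end{aligned}
$$

Since $g(t)=C_*(1+\Theta e^{-ct})$ and $\lambda\le1$, the Theorem holds with

$$
C_0=c,\qquad C_2=2^{r+4}KJ^2C_*,\qquad C_1=C_2+J\Big(1+\int|x|\,d\pi\Big).\tag{9}
$$

∎

## 7. Supplement: the same order in $W_2$

This section is not needed for the Theorem. In $W_2$, [1, Corollary 2.8] gives the order $1/2+q/4$. Combining Lemma 3 with one published result, through the restart argument of [4, 6], doubles it.

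**Corollary.** *Under the hypotheses of the Theorem, there are $C,c'>0$, independent of $n$, $\lambda$ and $\theta_0$, such that*

$$
W_2(\mathcal L(\theta_n),\pi)\le C\Theta e^{-c'\lambda n}+C\lambda^{1+q/2}.
$$

*Proof.* Let $P_t$ be the Langevin semigroup. We use the following result of Wang [14, Theorem 2.1(3)]; a time change reduces it to his case $\beta=1$. Suppose the quotient in (2) is bounded below, and is at least a positive constant for large $|x-y|$. Then there are $C',\alpha>0$ such that

$$
W_2(\mu P_t,\pi)\le C'e^{-\alpha t}W_2(\mu,\pi)\qquad\text{for all }\mu\text{ and }t\ge0.
$$

The hypothesis holds by (2). Fix $t_0>0$ with $C'e^{-\alpha t_0}\le1/2$.

Let $Y'$ be the Langevin diffusion started from $Y_s$ at time $s$ and driven by $B$. By (2) and (8), $\frac d{dt}|Y-Y'|\le\ell|Y-Y'|+|\varepsilon|$ almost everywhere. So Lemma 3 gives

$$
W_2\big(\mathcal L(Y_t),\mathcal L(Y_s)P_{t-s}\big)\le C\lambda^{1+q/2}g(s)\qquad(s\le t\le s+t_0).
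$$

Consequently $\omega(t)=W_2(\mathcal L(Y_t),\pi)$ is at most $C\Theta$ on $[0,t_0]$, and

$$
\omega(s+t_0)\le\tfrac12\omega(s)+C\lambda^{1+q/2}+C\Theta e^{-cs}.
$$

Iterating gives $\omega(t)\le C\Theta e^{-c't}+C\lambda^{1+q/2}$ for any fixed positive $c'<\min\{c,(\log2)/t_0\}$. Adding $\|Z_t\|_2\le2\lambda^{3/2}g(t)$ completes the proof. ∎
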